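\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\hh}{\widehat{h}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}

\title[Divisibility sequences and an elementary height estimate]
{Divisibility sequences over function fields and an elementary height estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Naskr\k{e}cki's uniform bounds for non--primitive
terms of elliptic divisibility sequences over function fields, in
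characteristic $0$ and in characteristic $p\geq 5$. The Hindry--Silverman
theorem, on which the original proof rests, is replaced by computing the
length of one explicit Euclidean vector. The bounds obtained are polynomial
in the genus of the base curve, and an example shows that the dependence on
the genus cannot be removed.
\end{abstract}

\maketitle

\section{Introduction}
Let $C$ be a smooth projective curve of genus $g$ over an algebraically closed
field $K$. Fix an elliptic curve $E$ over $K(C)$ and a non--torsion point
$P\in E(K(C))$. Write $\pi:S\to C$ for the minimal elliptic surface of $E$,
and suppose throughout that it has a singular fibre. Any non--zero
$R\in E(K(C))$ extends to a section $\sigma_R:C\to S$, and pulling back the
zero section $\overline{O}$ gives an effective divisor
\[D_R=\sigma_R^{*}(\overline{O})\]
on $C$. The divisors $D_{nP}$, $n\geq 1$, form the \emph{elliptic divisibility
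sequence} of $P$. A point $v\in C$ is a \emph{primitive valuation} of $D_{nP}$
if $D_{nP}$ is the first term whose support contains $v$. A term without
primitive valuations is called \emph{non--primitive}.

Sequences of this kind were introduced over the integers by Ward \cite{Ward}.
That only finitely many terms are non--primitive was shown by Silverman
\cite{SilW} over $\mathbb{Q}$, by Cheon and Hahn \cite{CH} over number fields,
and by Ingram, Mah\'e, Silverman, Stange and Streng \cite{IMSSS} over function
fields of characteristic $0$. Naskr\k{e}cki \cite{Nas} bounded the last
non--primitive index in terms of $g$ alone, and proved analogues for ordinary
curves in characteristic $p\geq 5$. For constant $j$--invariant the optimal
bound is due to Naskr\k{e}cki and Streng \cite{NS}. Nguyen-Dang and Nguyen
\cite{NN} have a short proof of finiteness over global function fields, for
indices prime to $p$ and without uniformity.

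All uniformity in $g$ in \cite{Nas} is drawn from the theorem of Hindry and
Silverman \cite[Thm.~4.1]{HS88} on Lang's height conjecture. It is quoted
there and combined with the Pesenti--Szpiro inequality and the
Rosser--Schoenfeld estimate. The dependence on the Euler characteristic uses a
second height bound. Positive characteristic requires in addition formulas for
all the multiplicities of $D_{nP}$, weighted divisor sums, the Nicolas--Robin
bound and the Tate curve.

This note proves all four main theorems of \cite{Nas} without any of these
tools. We quote only textbook material: Shioda's height formula, the list of
singular fibres, formal groups and the Hurwitz formula. We keep the outline of
\cite{SilW,IMSSS,Nas}, which is to show that a late non--primitive term forces
$P$ to have very small height, and we make two changes.
\begin{itemize}
\item We realise the correcting terms in Shioda's formula as squared distances
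between explicit vectors of equal length. A point of very small height would
give too many vectors at pairwise obtuse angles. This one computation serves
for all four theorems.
\item In characteristic $p$ we compare $D_{nP}$ only with the terms
$D_{(n/\ell)P}$ for primes $\ell\mid n$. A single step in the formal group
then suffices, and wild places affect only an explicit finite set of indices.
So no estimate of their contribution is needed.
\end{itemize}

Height bounds of the strength that we prove are not new. The inequality
\eqref{eq:sum} below is a global form of \cite[Prop.~1.2]{HS90}, obtained
there by Fourier averaging; see also \cite{SilL}. Petsche \cite{Pet} used such
averaging to get a bound with the sixth power of the Szpiro ratio over number
fields, and Elkies \cite{Elk} studied the optimal constants for elliptic
surfaces. Looper and Yap \cite{LY} and Gao and Gu \cite{GG} treat abelian
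varieties by much deeper methods, the latter with polynomial dependence on the
genus. Expanding the square of a sum of obtuse vectors is the device behind
Rankin's bound for spherical codes \cite{Ran}. Summing over prime divisors of
$n$ is as in \cite{SilW,CH,NN}. Our contribution is the short route to the
theorems.

Sections \ref{sec:main} and \ref{sec:notation} contain the statements and the
notation. The facts that we quote are in Section \ref{sec:prelim}, and Section
\ref{sec:arith} records three inequalities about primes. The height estimate
is proved in Section \ref{sec:height}. The theorems follow in Section
\ref{sec:zero} for characteristic $0$ and in Section \ref{sec:p} for
characteristic $p$. Section \ref{sec:example} shows that there is no absolute
bound.

\section{Main theorems}\label{sec:main}
Let $p$ be the characteristic of $K$, with $p=0$ or $p\geq 5$, and put
$\chi=\chi(S,\mathcal{O}_S)$. The following statements are Theorems 2.1--2.4
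of \cite{Nas}, with explicit constants.

\begin{theorem}\label{thm:g}
If $p=0$, then $D_{nP}$ has a primitive valuation whenever
$n\geq 384\,(16(g+1))^6$.
\end{theorem}

\begin{theorem}\label{thm:chi}
If $p=0$, then $D_{nP}$ has a primitive valuation whenever
$n\geq 384\,(12\chi)^6$.
\end{theorem}

We write $p^r$ for the inseparable degree of $j:C\to\mathbb{P}^1$. This symbol
is to be read as $1$ if $p=0$ or $j$ is constant. The notions of an ordinary,
tame and wild curve are recalled in Definition \ref{def:tame}.

\begin{theorem}\label{thm:tame}
If $p\geq 5$ and $E$ is ordinary and tame, then $D_{nP}$ has a primitive
valuation whenever $n\geq 1536\,(16p^r(g+1))^6$.
\end{theorem}

\begin{theorem}\label{thm:wild}
Let $p\geq 5$ and $K=\overline{\mathbb{F}}_q$, and let $C$, $E$ and $P$ be
defined over $\mathbb{F}_q$. If $E$ is ordinary, whether tame or wild, then
$D_{nP}$ has a primitive valuation whenever
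\[n\geq\max\{1536\,(12\chi)^6,\ 36\chi^2q^{\chi}\}.\]
\end{theorem}

The constants of \cite{Nas} for Theorems \ref{thm:g}--\ref{thm:tame} are
exponential in $g$, $\chi$ and $gp^r$ respectively. Its constant for Theorem
\ref{thm:wild} also involves $g$ and $r$.

\section{Notation}\label{sec:notation}
\begin{itemize}
\item $B$ -- the non--empty set of points of $C$ with singular fibre
\item $e_v$ -- the order at $v$ of the minimal discriminant of $E$
\item $G_v$ -- the group of simple components of the fibre at $v$
\item $\rho$ -- the integer $\lceil 12\chi/|B|\rceil$, a variant of the Szpiro
ratio
\item $\hh$ -- the canonical height, $\hh(R)=\frac12\langle R,R\rangle$ in
terms of Shioda's pairing
\item $m(v)$ -- the least $n\geq 1$ with $v\in\Supp D_{nP}$, if there is one
\item $\ell$ -- a prime number
\end{itemize}

\section{Preliminaries}\label{sec:prelim}
The height $\hh$ is a quadratic form on $E(K(C))$. For $R\neq O$, Shioda's
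formula \cite[Thm.~8.6]{Shi} reads
\begin{equation}\label{eq:shioda}
\hh(R)=\chi+\deg D_R-\frac12\sum_{v\in B}c_v(R).
\end{equation}
The term $c_v(R)\geq 0$ depends only on the image of $R$ under the
homomorphism $E(K(C))\to G_v$, and it vanishes when this image is zero. At a
multiplicative fibre $G_v=\mathbb{Z}/e_v$, and
\begin{equation}\label{eq:cv}
c_v(R)=\frac{i(e_v-i)}{e_v}\qquad\text{if $R$ maps to }i\in\{0,\dots,e_v-1\}.
\end{equation}
The data for all fibre types are as follows; see \cite[(8.16)]{Shi} and
\cite[Chap.~IV, Table~4.1]{ATAEC}.
\[
\begin{array}{c|cccccccc}
\text{type}&I_b&II&III&IV&I_b^*&IV^*&III^*&II^*\\ \hline
e_v&b&2&3&4&b+6&8&9&10\\
|G_v|&b&1&2&3&4&3&2&1\\
c_v\text{ is at most}&b/4&0&1/2&2/3&1+b/4&4/3&3/2&0\\
\text{pole order of }j&b&0&0&0&b&0&0&0
\end{array}
\]
We also have Noether's formula \cite[\S 6]{SS}
\begin{equation}\label{eq:noether}
\sum_{v\in B}e_v=12\chi .
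\end{equation}
In particular $\chi\geq 1$. In every column $c_v\leq e_v/4$, so the sum in
\eqref{eq:shioda} lies between $0$ and $3\chi$. Therefore
\begin{equation}\label{eq:degree}
\bigl|\deg D_{nP}-n^2\hh(P)\bigr|\leq\chi\qquad(n\geq 1).
\end{equation}

Now fix $v\in C$ and a Weierstrass equation minimal at $v$. We have
$v\in\Supp D_R$ exactly when $R$ lies in the kernel of reduction at $v$. This
kernel is a group, so $v\in\Supp D_{nP}$ if and only if $m(v)$ exists and
divides $n$. The function $z=-x/y$ is a local equation of $\overline{O}$, so
$\ord_vD_R=\ord_vz(R)$ on the kernel. Moreover $z(kR)=[k](z(R))$ there, where
$[k](T)=kT+\cdots$ is a power series with $v$--integral coefficients
\cite[IV.2.3, VII.2.2]{AEC}. Hence
\begin{equation}\label{eq:rigid}
\ord_vD_{\ell R}=\ord_vD_R\qquad\text{if $v\in\Supp D_R$ and $\ell\neq p$.}
\end{equation}

\section{Arithmetic functions}\label{sec:arith}
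Let $\omega(n)$ be the number of primes dividing $n$. Then
\begin{equation}\label{eq:primes}
1+\omega(n)\leq n,\qquad \sum_{\ell\mid n}\ell\leq n,\qquad
\sum_{\ell}\frac1{\ell^2}<\frac12 .
\end{equation}
The first inequality is clear. The second holds because $a+b\leq ab$ for
$a,b\geq 2$. The third follows from $(2k+1)^2>4k(k+1)$ and
$\frac14+\sum_{k\geq 1}\frac{1}{4k(k+1)}=\frac12$.

\section{Bounds on the canonical height}\label{sec:height}

\begin{lemma}\label{lem:height}
We have $\hh(P)>\chi/(192\rho^6)$.
\end{lemma}

\begin{proof}
Put $Q=12P$. At a multiplicative fibre let $a_v\in\mathbb{Z}/e_v$ be the image
of $Q$ in $G_v$. At an additive fibre $Q$ has image zero, and we put $a_v=0$.
Write $[x]_v\in\{0,\dots,e_v-1\}$ for the residue of $x$ modulo $e_v$. By
\eqref{eq:cv}, for every $v\in B$ and $k\in\mathbb{Z}$,
\[c_v(kQ)=\frac{i(e_v-i)}{e_v},\qquad\text{where }i=[ka_v]_v .\]
Define vectors $U_k\in\mathbb{R}^{12\chi}$, with coordinates indexed by the
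pairs $v\in B$, $t\in\mathbb{Z}/e_v$, by
\[U_k(v,t)=\frac{1}{e_v}\Bigl([t+ka_v]_v-\frac{e_v-1}{2}\Bigr).\]

First we compute their lengths. The identity
$\sum_{x=0}^{e-1}(x-\frac{e-1}{2})^2=\frac{e^3-e}{12}$ and \eqref{eq:noether}
give
\[\|U_k\|^2=\chi-\delta,\qquad\text{where }
\delta=\frac1{12}\sum_{v\in B}\frac1{e_v}.\]
By the Cauchy--Schwarz inequality, $\delta\geq|B|^2/(144\chi)\geq\chi/\rho^2$.

Next we compute their distances. Let $k\neq k'$, fix $v$, and put
$i=[(k-k')a_v]_v$. The difference $[t+ka_v]_v-[t+k'a_v]_v$ equals $i$ for
$e_v-i$ values of $t$, and $i-e_v$ for the other $i$ values. So $v$
contributes
\[\frac{(e_v-i)i^2+i(e_v-i)^2}{e_v^2}=\frac{i(e_v-i)}{e_v}=c_v((k-k')Q)\]
to $\|U_k-U_{k'}\|^2$. As $D_{(k-k')Q}$ is effective, \eqref{eq:shioda} shows
that $\|U_k-U_{k'}\|^2\geq 2\chi-2(k-k')^2\hh(Q)$. Equivalently,
\[U_k\cdot U_{k'}\leq(k-k')^2\hh(Q)-\delta .\]

Since $\sum_{k,k'=1}^{M}(k-k')^2=(M^4-M^2)/6$, we obtain for every $M\geq 1$
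\begin{equation}\label{eq:sum}
0\leq\|U_1+\dots+U_M\|^2\leq M\chi-M^2\delta+\frac{M^4-M^2}{6}\,\hh(Q).
\end{equation}
Take $M=2\rho^2$. Then $M^2\delta\geq 2M\chi$, and so
$144\,\hh(P)=\hh(Q)>6\chi/M^3=3\chi/(4\rho^6)$.
\end{proof}

The genus enters only through the next lemma. Its second part is a weak form
of Szpiro's inequality, and we include the usual proof, cf.\
\cite[\S 5]{HS88}.

\begin{lemma}\label{lem:rho}
We have $\rho\leq 12\chi$ and $\rho\leq 16p^r(g+1)$.
\end{lemma}

\begin{proof}
The first bound holds because $|B|\geq 1$. For the second, the table and
\eqref{eq:noether} give $12\chi\leq 10|B|+\deg j$, which settles the case of
constant $j$.

Otherwise write $j=f^{p^r}$ with $f:C\to\mathbb{P}^1$ separable of degree $d$.
Outside $B$ the minimal discriminant $\Delta$ is a unit, while
$j=c_4^3/\Delta$ and $j-1728=c_6^2/\Delta$. As $p^r$ is prime to $6$, it
follows that outside $B$ the function $f$ has no poles, its zeros have order
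divisible by $3$, and the zeros of $f-1728$ have even order. Thus at most
$d/3+d/2+|B|$ points lie above $\{0,1728,\infty\}$. The Hurwitz formula gives
\[2g-2\geq-2d+3d-\Bigl(\frac d3+\frac d2+|B|\Bigr)=\frac d6-|B|.\]
Hence $d\leq 6(2g+1)|B|$, and
$12\chi/|B|\leq 10+6p^r(2g+1)\leq 16p^r(g+1)$.
\end{proof}

\section{Characteristic $0$ argument}\label{sec:zero}

\begin{proof}[Proof of Theorems \ref{thm:g} and \ref{thm:chi}]
Let $D_{nP}$ be non--primitive and let $v\in\Supp D_{nP}$. Then $m(v)$ is a
proper divisor of $n$, so it divides $n/\ell$ for some prime $\ell\mid n$. By
\eqref{eq:rigid} we have $\ord_vD_{nP}=\ord_vD_{(n/\ell)P}$. Therefore
\[D_{nP}\leq\sum_{\ell\mid n}D_{(n/\ell)P}.\]
Taking degrees and using \eqref{eq:degree} and \eqref{eq:primes}, we get
$n^2\hh(P)-\chi\leq\frac12n^2\hh(P)+\omega(n)\chi$. By Lemma \ref{lem:height},
\begin{equation}\label{eq:zero}
n^2<384\rho^6\,(1+\omega(n)).
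\end{equation}
Hence $n<384\rho^6$, and the two bounds of Lemma \ref{lem:rho} give the two
theorems.
\end{proof}

\begin{remark}
Using $\omega(n)\leq\log_2n$ in \eqref{eq:zero} improves the bound of Theorem
\ref{thm:g} to $O(g^3\sqrt{\log g})$ as $g\to\infty$. For $C=\mathbb{P}^1$ it
shows that every non--primitive index is less than $4\cdot 10^5$.
\end{remark}

\section{Characteristic $p$ argument}\label{sec:p}
Let $p>0$. For any Weierstrass equation of $E$, the series $[p](T)$ is a power
series in $T^p$ \cite[IV.4.4]{AEC}, so that
\begin{equation}\label{eq:pseries}
[p](T)=AT^p+O(T^{2p}).
\end{equation}
The coefficient $A$ is the Hasse invariant. A change of equation replaces the
parameter $T$ by $uT+\cdots$ and $\Delta$ by $u^{-12}\Delta$ for some
$u\neq 0$. It therefore replaces $A$ by $u^{1-p}A$, and the function
$A^{12}/\Delta^{p-1}\in K(C)$ does not depend on the equation.

\begin{definition}[{cf.\ \cite[Def.~8.3]{Nas}}]\label{def:tame}
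The curve $E$ is \emph{ordinary} if $A\neq 0$. In that case put
$h_v=\ord_vA\geq 0$, computed on an equation minimal at $v$. The curve is
\emph{tame} if $h_v<p$ for all $v$, and \emph{wild} if not.
\end{definition}

From now on $E$ is ordinary. The function $A^{12}/\Delta^{p-1}$ has order
$12h_v-(p-1)e_v$ at $v$, and these orders sum to zero. By \eqref{eq:noether},
the effective divisor $H=\sum_vh_v\,(v)$ satisfies
\begin{equation}\label{eq:hasse}
\deg H=(p-1)\chi,
\end{equation}
as in \cite[Lem.~8.1]{Nas}. If $a=\ord_vD_R>0$, then the first term of
\eqref{eq:pseries} at $T=z(R)$ has order $pa+h_v$, and the others have order
at least $2pa$. Hence
\begin{equation}\label{eq:pstep}
\ord_vD_{pR}\geq pa,\qquad\text{and}\qquad
\ord_vD_{pR}=pa+h_v\quad\text{if }pa>h_v .
\end{equation}

Call an index $n$ \emph{exceptional} if $n=p^{\nu}m(v)$ for some $v\in C$ and
some $\nu\geq 1$ with $p^{\nu}\leq h_v$.

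\begin{lemma}\label{lem:p}
If $D_{nP}$ is non--primitive and $n$ is not exceptional, then
$n<1536\rho^6$.
\end{lemma}

\begin{proof}
We may assume $n\geq 2$. For primes $\ell\mid n$ define effective divisors
\[Z_\ell=\begin{cases}D_{(n/\ell)P}&\text{if }\ell\neq p,\\
pD_{(n/p)P}+H&\text{if }\ell=p.\end{cases}\]
Let $v\in\Supp D_{nP}$, so that $n/m(v)$ is an integer greater than $1$. If it
has a prime factor $\ell\neq p$, then $\ord_vD_{nP}=\ord_vZ_\ell$ by
\eqref{eq:rigid}. Otherwise $n=p^{\nu}m(v)$ with $\nu\geq 1$, and
$p^{\nu}>h_v$ because $n$ is not exceptional. The first part of
\eqref{eq:pstep} gives $\ord_vD_{(n/p)P}\geq p^{\nu-1}$. The second part
therefore applies to $R=(n/p)P$, and it gives $\ord_vD_{nP}=\ord_vZ_p$. We
conclude that
\[D_{nP}\leq\sum_{\ell\mid n}Z_\ell .\]

By \eqref{eq:degree} and \eqref{eq:hasse},
\[\deg Z_\ell\leq\frac{n^2}{\ell^2}\hh(P)+\chi\quad(\ell\neq p),\qquad
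\deg Z_p\leq\frac{n^2}{p}\hh(P)+(2p-1)\chi .\]
Since $\frac1p\leq\frac1{p^2}+\frac14$, the inequalities \eqref{eq:primes}
yield
\[n^2\hh(P)-\chi\leq\frac34n^2\hh(P)+\chi\sum_{\ell\mid n}(2\ell-1)
\leq\frac34n^2\hh(P)+(2n-1)\chi .\]
Thus $n\leq 8\chi/\hh(P)$, and Lemma \ref{lem:height} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tame}]
A tame curve has no exceptional indices. Apply Lemmas \ref{lem:p} and
\ref{lem:rho}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wild}]
By the same two lemmas, it suffices to show that an exceptional index
$n=p^{\nu}m(v)$ is less than $36\chi^2q^{\chi}$. As in \cite{Nas}, we bound
$m(v)$ by counting points.

Let $v$ have degree $d$ over $\mathbb{F}_q$. Each of its $d$ conjugates occurs
in $H$ with multiplicity $h_v\geq p$. So \eqref{eq:hasse} gives $d\leq\chi-1$
and $h_v<q\chi$. Take an equation over $\mathbb{F}_q(C)$ that is minimal at
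$v$. The point $|G_v|P$ reduces to a non--singular $\mathbb{F}_{q^d}$--point
of the reduced cubic, and these points form a group of order at most
$2q^d+1\leq 3q^{\chi-1}$. By the table, $|G_v|\leq e_v\leq 12\chi$. Hence
$m(v)\leq 36\chi q^{\chi-1}$, and $n\leq h_v\,m(v)<36\chi^2q^{\chi}$.
\end{proof}

\section{An example}\label{sec:example}
The bounds of Theorems \ref{thm:g} and \ref{thm:chi} cannot be replaced by an
absolute constant. Even the number of non--primitive terms is unbounded.

\begin{example}
Let $K=\mathbb{C}$, let $N\geq 3$, and put $n=N!$. On the curve
$E:y^2=x(x-1)(x-t)$ over $\overline{\mathbb{C}(t)}$ consider the rational
function
\[\varphi(X)=\frac{y((n+1)X)}{y(X)}.\]
It has poles at the non--zero points of $E[n+1]$, so it is non--constant and
takes every value. There are only countably many torsion points. We can
therefore choose a non--torsion point $P$ such that $\varphi(P)$ is a complex
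number different from $1$. Let $C$ be the curve with function field
$\mathbb{C}(t,x(P),y(P))$. The surface $S\to C$ has a singular fibre because
$j$ is non--constant.

Suppose that $3\leq m(v)\leq N$ for some $v\in C$. Then $m(v)\mid n$, so the
sections $P$ and $(n+1)P$ meet the fibre at $v$ in the same point $w$. This is
a smooth point of the fibre, of order $m(v)>2$ in its group of smooth points.
The horizontal components of the divisor of $y$ on $S$ are the four sections
killed by $2$, and none of them passes through $w$. Hence $y=\tau^ku$, where
$\tau$ is a uniformiser at $v$, $k\in\mathbb{Z}$, and $u$ is a unit at $w$.
It follows that the function $\varphi(P)$ on $C$ has the value $u(w)/u(w)=1$
at $v$, a contradiction. So all of $D_{3P},D_{4P},\dots,D_{NP}$ are
non--primitive.
\end{example}

\end{document}
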